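# MINIMAX RATES FOR FUNCTIONAL PRINCIPAL COMPONENTS UNDER EVERY SAMPLING PLAN

Claude

*Autonomous unpublished manuscript*

Optimal rates for functional principal component analysis are known when the observation times are independent and identically distributed, or form a grid shared by all subjects. We determine the minimax mean squared errors of an eigenvalue and of an eigenfunction, up to constant factors, for every sampling plan. The times and the numbers of visits are arbitrary, and the constants do not depend on them. The two risks have the same order as the errors of two quadrature problems, and a single covariance estimator attains both. For sparse data, whatever the dependence among a subject's visit times, eigenvalues can be estimated at the root-$n$ rate if and only if the reciprocal of the density of pairs of visits is integrable. We also obtain explicit rates for unequal numbers of visits, for randomly shifted grids and for visits that repel one another.

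## 1. Introduction.

1.1. *Sampling plans for functional and longitudinal data.* A sample of $n$ random curves is rarely seen in full. Subject $i$ is measured, with error, at times $T_{i1},\dots,T_{im_i}$. The accuracy with which principal components can be estimated depends on this array of times, which we call the sampling plan.

Hall, Müller and Wang [9] settled the basic case. Suppose that the $m_i\ge2$ are bounded, the times are independent with a common density bounded away from zero, and the curves have two derivatives. Then eigenvalues can be estimated with squared error of order $n^{-1}$, and eigenfunctions with the optimal squared error $n^{-4/5}$. They also noted that both conclusions fail on a fixed common grid.

Many plans are of neither kind. Consecutive visits are seldom close together, and subjects drop out. A regular schedule may start at a different time for each subject, and a few subjects may be monitored far more closely than the rest.

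In this paper we remove all assumptions on the plan. To each plan we attach two numbers, $V$ and $R$, each the value of a convex minimization problem. The first measures how well the double integral $\iint C$ of a covariance $C$ can be recovered. The second does the same for the marginal $\int C(\cdot,t)\,dt$. We prove that $V$ is the order of the minimax risk for an eigenvalue, and $R$ that for an eigenfunction. The result is nonasymptotic and involves no logarithmic loss. The mean and the error variance are unknown, and the data need not be Gaussian.

The reason such a reduction is possible is that, to first order, the $j$th eigenvalue depends on $\iint C(s,t)\psi_j(s)\psi_j(t)\,ds\,dt$, where $\psi_j$ is the unknown eigenfunction. Multiplication by a smooth function changes the smoothness of $C$, and its size as seen through the plan, by at most a constant factor. The constant eigenfunction is therefore least favourable, and one set of quadrature weights serves for all eigenfunctions at once.

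The results show how far the contrast found in [9] extends. Root-$n$ estimation of eigenvalues from sparse data holds exactly under one integrability condition. It can fail while eigenfunctions keep their usual rate. In general $V\le R\le cV^{1/2}$, and both extremes occur for regularly spaced times.

Earlier theory treats particular plans. For independent times, see Yao, Müller and Wang [17], Li and Hsing [13], Cai and Yuan [4] and Zhang and Wang [18]. Zhou, Wei and Yao [19] gave upper bounds for eigenfunctions of growing index. Yan and Yao [16] obtained the minimax rates for growing index when the times are independent and uniform and the $m_i$ are comparable. Chang and Hu [6] treated, among other things, eigenvalues at low smoothness for independent uniform times. Common grids were studied by Cai and Yuan [5] for the mean, and by Belhakem et al. [2], Bourarach et al. [3] and Holzmann and Wilk [10] for principal components. We know of no earlier result that identifies either minimax risk plan by plan.

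Our tools have clear precedents. Moduli of continuity for linear functionals are taken from Donoho [7]. The near-optimality of linear rules in Gaussian linear models with general designs is developed by Juditsky and Nemirovski [11] and Pathak, Wainwright and Xiao [14], and Lemma 1 below is a duality of that type. Applying one quadrature rule to many products of smooth functions is familiar from lattice methods [12].

## 2. Functional PCA under an arbitrary plan.

2.1. *The model.* Let $\mathscr I$ be $[0,1]$ or the circle of unit length. We observe

$$Y_{ik}=X_i(T_{ik})+\varepsilon_{ik},\qquad 1\le k\le m_i,\quad 1\le i\le n.$$

The plan $T=(T_{ik})$ is nonrandom unless stated otherwise, and ties are allowed. The $X_i$ are independent copies of $X$, which has mean $\mu$ and covariance $C=\sum_j\theta_j\psi_j\otimes\psi_j$, with $\theta_1\ge\theta_2\ge\cdots$ and orthonormal $\psi_j$.

We write $\|\cdot\|$ for the norm of $L_2(\mathscr I)$, or of whichever space is clear from the context. Put

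$$(f\otimes h)(s,t)=f(s)h(t),\qquad f\odot h=\tfrac12(f\otimes h+h\otimes f),\qquad (f\oplus f)(s,t)=f(s)+f(t).$$

A kernel acts on functions as an integral operator, but the product of two kernels is pointwise. The symbol $\preceq$ is the nonnegative definite order, and $\circ$ is the entrywise product of matrices. The letter $c$ denotes positive constants that do not depend on $n$ or on the plan, except as stated, and $\asymp$ means equality up to such constants.

Fix $\alpha>1/2$ and put

$$K(s,t)=\int(1+z^2)^{-\alpha}e^{\mathrm iz(s-t)}\,dz,$$

with the integral replaced by a sum over $z\in2\pi\mathbb Z$ on the circle. The reproducing kernel Hilbert space $H$ of $K$ is the Sobolev space of order $\alpha$ on $\mathscr I$. Let $H_2=H\otimes H$.

The function $\kappa(z)=(1+z^2)^{-\alpha}$ satisfies $\kappa(z-z')\kappa(z')\le4^\alpha\kappa(z)\{\kappa(z')+\kappa(z-z')\}$. Hence $\kappa*\kappa\le c\kappa$, and so $K^2\preceq cK$. By the product and inclusion theorems for reproducing kernels [1],

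$$\|fh\|_H\le c\|f\|_H\|h\|_H,\qquad \|FA\|_{H_2}\le c\|F\|_{H_2}\|A\|_{H_2},\qquad \|F_{\rm d}\|_H\le c\|F\|_{H_2},\tag{2.1}$$

where $F_{\rm d}(t)=F(t,t)$.

Let $\mathbb B$ be the Hilbert space of triples $\beta=(A,B,v)$, with $A,B\in H_2$ symmetric and $v\in H$. Put $C_\beta=A+KB$. We identify a symmetric $A\in H_2$ with $(A,0,0)$. Since $\pm A\preceq\|A\|K$, Schur's product theorem gives

$$\pm C_\beta\preceq c\|\beta\|K.\tag{2.2}$$

Thus $C_\beta$ maps the dual space $H^*$, and in particular $L_2$, into $H$ with norm at most $c\|\beta\|$.

Fix $L>0$. We assume the following, and call these conditions (C).

- The errors are independent of each other and of the curves, with zero mean, variance $v(T_{ik})$ and fourth moment at most $L$.
- We have $\|\mu\|_H\le L$ and $C=C_\beta$, where $\beta=(A,B,v)$ and $\|\beta\|\le L$.
- With $x=X-\mu$, for all points $t_1,\dots,t_m$ and all symmetric matrices $U$,
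$$\operatorname{var}\Big\{\sum_{k,l}U_{kl}x(t_k)x(t_l)\Big\}\le L\operatorname{tr}(U\mathbf KU\mathbf K),\qquad \mathbf K=\{K(t_k,t_l)\}.$$

If $E\|X\|_H^4<\infty$, the conditions on $X$ hold with $B=0$ for large $L$. In particular the curves and errors of [9] are covered, with $\alpha=2$. For Gaussian curves the third condition follows from the second, with a larger constant.

The case $B=0$ is the tensor product class of [4]. The term $KB$ admits a singularity on the diagonal, in the spirit of Sacks and Ylvisaker [15]. For example, $\alpha=1$ then includes Brownian motion, because $|s-t|$ has the form $A+KB$.

Fix $j\ge1$ and $\delta>0$, and define

$$\mathcal E_\theta=\inf_{\check\theta}\sup E(\check\theta-\theta_j)^2,\qquad \mathcal E_\psi=\inf_{\check\psi}\sup E\min_\pm\|\check\psi\pm\psi_j\|^2.$$

The suprema are over models satisfying (C). For $\mathcal E_\theta$ we require $\theta_j\ge\delta$. For $\mathcal E_\psi$ we require

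$$\min(\theta_{j-1}-\theta_j,\ \theta_j-\theta_{j+1})\ge\delta,\qquad\text{with }\theta_0=\infty.\tag{2.3}$$

2.2. *Two measures of the quality of a plan.* Define the $m_i\times m_i$ matrices

$$K_i=\{K(T_{ik},T_{il})\},\qquad G_i=K_i+I,\qquad \Sigma_i(\beta)=\big\{C_\beta(T_{ik},T_{il})+v(T_{ik})1_{k=l}\big\}.$$

With $\|\cdot\|_F$ the Frobenius norm, put

$$Q_T(\beta)=\sum_i\|G_i^{-1/2}\Sigma_i(\beta)G_i^{-1/2}\|_F^2.$$

For a kernel $\Delta$ let $N_0\Delta=\iint\Delta$ and $N_1\Delta=\int\Delta(\cdot,t)\,dt\in L_2$. Write $N\beta$ for $NC_\beta$.

Let $Q$ be a bounded nonnegative quadratic form on $\mathbb B$. Call a finite family $(\beta_a)$ *admissible* for $Q$ if

$$\sum_a\|\beta_a\|^2\le1\qquad\text{and}\qquad Q\Big(\sum_ax_a\beta_a\Big)\le\sum_ax_a^2\quad\text{for all real }x_a.$$

For a bounded linear map $N$ from $\mathbb B$ to a Hilbert space, let $\rho(N,Q)$ be the supremum of $\sum_a\|N\beta_a\|^2$ over admissible families. Replacing $Q$ by a comparable form changes $\rho$ by at most a constant factor. Our two measures are

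$$V=\rho(N_0,Q_T),\qquad R=\rho(N_1,Q_T).$$

For real-valued $N$, families of one element suffice: take $x$ to be the unit vector proportional to $(N\beta_a)$. Thus $V=\sup\{(\iint C_\beta)^2:\|\beta\|\le1,\ Q_T(\beta)\le1\}$.

LEMMA 1. *Let $Q(\beta)=\|D\beta\|^2$, where $D$ is a bounded map into a Hilbert space. For every Hilbert–Schmidt operator $W$,*

$$\rho(N,Q)\le2\big(\|N-WD\|^2+\|W\|_{\rm HS}^2\big).$$

*For some $W$, both $\|N-WD\|^2$ and $\|W\|^2_{\rm HS}$ are at most $\rho(N,Q)$.*

The proof is in Section 4. To apply the lemma, consider weights $w_i=(w_{ikl})$ with values in the range space of $N$, and put

$$S_w\beta=\sum_{i,k,l}w_{ikl}\Sigma_i(\beta)_{kl},\qquad \|w\|_G^2=\sum_i\|G_i^{1/2}w_iG_i^{1/2}\|_F^2.$$

For $L_2$-valued weights the last expression is summed over orthonormal coordinates. Symmetrizing $w_i$ preserves $S_w$ and does not increase $\|w\|_G$. Taking $D\beta=(G_i^{-1/2}\Sigma_i(\beta)G_i^{-1/2})_i$ gives

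$$\rho(N,Q_T)\asymp\inf_w\big\{\|N-S_w\|^2+\|w\|_G^2\big\}.\tag{2.4}$$

So $V$ and $R$ are the squared bias plus variance of the best quadrature rules for $N_0$ and $N_1$. If the plan is random, then for any weights depending on it,

$$E\rho(N,Q_T)\le c\big\{\|N-ES_w\|^2+E\|S_w-ES_w\|_{\rm HS}^2+E\|w\|_G^2\big\}.\tag{2.5}$$

2.3. *Estimation.* For each $N\in\{N_0,N_1\}$ write $\rho_N=\rho(N,Q_T)$. Choose symmetric weights with $\|N-S_w\|^2+\|w\|_G^2\le3\rho_N$. For $F\in H_2$ put

$$\hat\Phi_N(F)=\sum_{i,k,l}w_{ikl}F(T_{ik},T_{il})Y_{ik}Y_{il},\qquad \hat M_N(F)=\sum_{i,k,l}w_{ikl}F(T_{ik},T_{il})(Y_{ik}+Y_{il}).$$

For a candidate mean and covariance define

$$\Lambda(\mu,C)=\sum_N\rho_N^{-1/2}\Big[\sup_F\big\|\hat\Phi_N(F)-N\{F(C+\mu\otimes\mu)\}\big\|+\sup_F\big\|\hat M_N(F)-N\{F(\mu\oplus\mu)\}\big\|\Big].$$

Here and below, suprema over $F$ are over symmetric $F$ with $\|F\|_{H_2}\le1$.

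Let $(\hat\mu,\hat C)$ minimize $\Lambda$, to within 1, over pairs $(\mu,C_\beta)$ with $\|\mu\|_H\le L$, $\|\beta\|\le L$ and $C_\beta\succeq0$. The choice can be made in a fixed countable dense set, so it is measurable. Let $(\hat\theta_j,\hat\psi_j)$ be the eigenpairs of $\hat C$. In error bounds the sign of $\hat\psi_j$ is the one closer to $\psi_j$.

## 3. Theoretical properties.

3.1. *Main theorems.* Throughout, $\delta\le\delta_0$, where $\delta_0>0$ depends only on $\alpha$, $L$ and $j$. When the plan is random, the model holds conditionally on $T$, and the law of $T$ does not involve the unknown parameters.

THEOREM 1. *The following hold for all $n\ge1$, all $m_i\ge1$ and all plans, with constants depending only on $\alpha,L,j,\delta$.*

(a) *Under conditions* (C),

$$E\sup_{k\ge1}(\hat\theta_k^2-\theta_k^2)^2\le cV,\qquad E\|\hat\mu-\mu\|^2\le cR.$$

*If* (2.3) *also holds, then $E\|\hat\psi_j-\psi_j\|^2\le cR$.*

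(b) *The minimax risks satisfy*

$$\mathcal E_\theta\asymp V,\qquad \mathcal E_\psi\asymp R.$$

(c) *We have $c^{-1}n^{-1}\le V\le R\le cV^{1/2}$.*

(d) *For a random plan with nonrandom $m_i$, the risks $\mathcal E_\theta$ and $\mathcal E_\psi$ lie between $c^{-1}\rho(N,EQ_T)$ and $cE\rho(N,Q_T)$, with $N=N_0$ and $N=N_1$ respectively.*

Theorem 1 is proved in Section 4.

Next we specialize to longitudinal data. Call a plan *sparse* if all $m_i\le m$ and the schedules $(T_{i1},\dots,T_{im_i})$ of different subjects are independent. The joint law within a schedule is arbitrary, and may be degenerate. Let $\nu$ be the sum, over $i$ and $k\ne l$, of the laws of $(T_{ik},T_{il})$, and put $Q_\nu(\beta)=\int C_\beta^2\,d\nu$.

If the schedules share a fixed law, then $\nu=n\nu_1$. In that case let $g$ be the density of the absolutely continuous part of $\nu_1$, and put

$$J=\iint\frac{ds\,dt}{g(s,t)}.$$

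Let $\mathcal N$ be a symmetric Lebesgue-null set containing the diagonal and carrying the singular part of $\nu_1$. When $J<\infty$, define $\omega_0=1/g$ off $\mathcal N$ and $\omega_0=0$ on $\mathcal N$.

For the limit distribution we use a one-step update, which needs no knowledge of $g$. Write $|w|^2=\sum w_{ikl}^2$. Let $\tilde w$ minimize $\Gamma(w)=\|N_0-S_w\|^2+|w|^2$ over real weights with $w_{ikk}=0$, and put

$$\tilde\theta_j=\sum_{i,k,l}\tilde w_{ikl}Z_{ik}Z_{il},\qquad Z_{ik}=\hat\psi_j(T_{ik})\{Y_{ik}-\hat\mu(T_{ik})\}.$$

THEOREM 2. (a) *For every sparse plan, $\mathcal E_\theta\asymp\rho(N_0,Q_\nu)$ and $\mathcal E_\psi\asymp\rho(N_1,Q_\nu)$. The constants may depend on $m$.*

(b) *Let the schedules share a fixed law. Each of the two risks tends to zero if and only if $\nu_1$ has support $\mathscr I^2$. Moreover, $\mathcal E_\theta=O(n^{-1})$ if and only if $J<\infty$.*

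(c) *If $J<\infty$, then $\mathcal E_\psi\asymp n^{-2\alpha/(2\alpha+1)}$, with constants that may depend on $J$. For a fixed model satisfying* (C), *and each simple positive eigenvalue,*

$$\tilde\theta_j-\theta_j=\frac1n\sum_i\sum_{k\ne l}\omega_0(T_{ik},T_{il})\psi_j(T_{ik})\psi_j(T_{il})\{y_{ik}y_{il}-C(T_{ik},T_{il})\}+o_p(n^{-1/2}),$$

*where $y_{ik}=Y_{ik}-\mu(T_{ik})$. In particular, any finite set of these estimators is jointly asymptotically normal at rate $n^{-1/2}$.*

Our third result evaluates the risks for three families of plans.

THEOREM 3. (a) *Unequal numbers of visits. Let the times be independent with a common density bounded away from zero and infinity, and let the $m_i\ge2$ be arbitrary. Put $n_a=\sum_i\min(m_i,a^{2\alpha})$. Let $p_*$ be the largest integer $p$ with $p^{2\alpha}\sum_{a\le p}n_a^{-1}\le1$. Then*

$$\mathcal E_\theta\asymp n^{-1},\qquad \mathcal E_\psi\asymp p_*^{-2\alpha}.$$

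(b) *Regular grids. On the circle, let $T_{ik}=U_i+k/m$ for $1\le k\le m$, with $m$ even. If all $U_i=0$, then $\mathcal E_\theta\asymp\mathcal E_\psi\asymp n^{-1}+m^{-2\alpha}$. If the $U_i$ are independent and uniform, then*

$$\mathcal E_\theta\asymp n^{-1}+m^{-4\alpha},\qquad \mathcal E_\psi\asymp n^{-1}+m^{-2\alpha}.$$

(c) *Repelling visits. On the circle, let $\alpha$ be an integer. Consider a sparse plan in which $\nu_1$ has a density $g\asymp|s-t|^\gamma$, where $\gamma\ge0$ and $|s-t|$ is arc distance. With $\gamma_*=2+1/(2\alpha)$,*

$$\mathcal E_\theta\asymp\begin{cases}n^{-1},&\gamma<1,\\ n^{-1}\log n,&\gamma=1,\\ n^{-(4\alpha+1)/(4\alpha+\gamma)},&\gamma>1,\end{cases}\qquad \mathcal E_\psi\asymp\begin{cases}n^{-2\alpha/(2\alpha+1)},&\gamma<\gamma_*,\\ (n^{-1}\log n)^{2\alpha/(2\alpha+1)},&\gamma=\gamma_*,\\ n^{-(4\alpha+1)/(4\alpha+1+\gamma)},&\gamma>\gamma_*.\end{cases}$$

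*The constants may depend on the density bounds in* (a) *and* (c), *and on $\gamma$ and $m$ in* (c).

3.2. *Discussion.* With $\alpha=2$, Theorem 2 yields the two rates of [9], and asymptotic normality, under the single condition $J<\infty$. That condition is also necessary for the root-$n$ rate. For independent times with density $\varphi$ it reads $\int1/\varphi<\infty$. In [9] the two optimal rates call for different bandwidths. Here one estimator $\hat C$ attains both.

When all $m_i\asymp m$, Theorem 3(a) gives the known order $n^{-1}+(nm)^{-2\alpha/(2\alpha+1)}$. Now suppose that $n$ subjects are seen twice, and $1\le n'\le n$ further subjects are seen at least $n$ times each. The theorem gives

$$\mathcal E_\psi\asymp n^{-1}\min\big\{n^{1/(2\alpha+1)},\ (n/n')^{1/(2\alpha)}\big\}.$$

For $\alpha=2$ and $n'=n^{1/2}$ this is $n^{-7/8}$. The two groups separately would give only $n^{-4/5}$ and $n^{-1/2}$.

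The common-grid rate for eigenfunctions in Theorem 3(b) agrees with [2, 3]. Shifting each subject's grid at random does not change it. It does, however, reduce the number of visits needed for root-$n$ estimation of eigenvalues from $n^{1/(2\alpha)}$ to $n^{1/(4\alpha)}$. The two grids show that neither bound on $R$ in Theorem 1(c) can be improved.

Theorem 3(c) shows that the two targets respond differently to a shortage of nearby visits. For $1\le\gamma<\gamma_*$, eigenvalues are no longer root-$n$ estimable, while eigenfunctions keep their usual rate.

Our results have limits. The index $j$ is fixed in the minimax statements, and we obtain orders of risk, not exact constants. The estimator uses $\alpha$ and $L$. The lower bounds in Theorem 1 use models with $B\ne0$ and with a nonconstant error variance. The upper bounds apply to every subclass, but a subclass may be easier for some plans. Section 3.5 determines the eigenvalue risk for the subclass with smooth sample paths under every sparse plan. We have not obtained the corresponding plan-by-plan result for eigenfunctions in that subclass.

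3.3. *Proof of Theorem* 2. (a) Here $I\preceq G_i\preceq cI$. Since $K(t,t)$ is constant, (2.1) shows that the linear map $\beta\mapsto\beta^\circ=(A,B,-(C_\beta)_{\rm d})$ is bounded. It preserves $C_\beta$ and removes the diagonals of the $\Sigma_i$. Hence $EQ_T(\beta^\circ)\le cQ_\nu(\beta)$, and $\rho(N,EQ_T)\ge c\rho(N,Q_\nu)$.

Conversely, apply Lemma 1 with $D\beta=C_\beta\in L_2(\nu)$. Writing $\rho=\rho(N,Q_\nu)$, we get a function $\omega$ with

$$\int\|\omega\|^2d\nu\le\rho,\qquad \Big\|N\beta-\int\omega C_\beta\,d\nu\Big\|^2\le\rho\|\beta\|^2.$$

Take $w_{ikl}=\omega(T_{ik},T_{il})$ for $k\ne l$, and $w_{ikk}=0$. The evaluations $\beta\mapsto C_\beta(s,t)$ have bounded norms and the subjects are independent. Each term in (2.5) is therefore at most $c\rho$, so $E\rho(N,Q_T)\le c\rho$. Now use Theorem 1(d).

(b) If the support is not full, a smooth nonnegative symmetric kernel supported in its complement bounds both risks away from zero.

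Suppose that the support is full. The kernels $C_\beta$ with $\|\beta\|\le1$ are bounded and equicontinuous. Any uniform limit of such kernels with $\int C_\beta^2d\nu_1\le1/n$ vanishes identically. So $EV\le c\rho(N_0,Q_\nu)\to0$, and $ER\to0$ by Theorem 1(c).

Next,

$$n\rho(N_0,Q_\nu)\ \uparrow\ \sup_\beta\frac{(\iint C_\beta)^2}{\int C_\beta^2\,d\nu_1}=J.\tag{3.1}$$

The convergence follows by rescaling $\beta$. The supremum is at most $J$ by the Cauchy–Schwarz inequality. For the reverse inequality, the function equal to $(g+\epsilon)^{-1}$ off $\mathcal N$, and to zero on $\mathcal N$, makes the ratio at least $\iint(g+\epsilon)^{-1}$. It can be approximated, in $L_2$ of $\nu_1$ plus Lebesgue measure, by smooth symmetric kernels vanishing on the diagonal. Let $\epsilon\downarrow0$.

(c) Divide $\mathscr I$ into $p\asymp n^{1/(2\alpha+1)}$ equal intervals. Let $\Pi$ be the projection onto piecewise polynomials of degree less than $\lceil\alpha\rceil$. Then $\|\Pi(\cdot,s)\|^2\le cp$ and $\|f-\Pi f\|\le cp^{-\alpha}\|f\|_H$. The function $\omega(s,t)=n^{-1}\Pi(\cdot,s)\omega_0(s,t)$ satisfies $\int\omega C_\beta\,d\nu=\Pi N_1\beta$. Lemma 1 gives

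$$\rho(N_1,Q_\nu)\le c(p^{-2\alpha}+pJ/n).$$

For the lower bound, at least half of the intervals carry marginal $\nu_1$-mass at most $c/p$. On each of them take a smooth bump $u_a$ with $\|u_a\|=1$, $\sup u_a^2\le cp$ and $\|u_a\|_H\le cp^\alpha$. A small constant multiple of the family $n^{-1/2}u_a\oplus u_a$ is admissible for $Q_\nu$. Hence $\rho(N_1,Q_\nu)\ge cp/n$. This bound does not use $J<\infty$.

It remains to expand $\tilde\theta_j$. Put $w^*_{ikl}=n^{-1}\omega_0(T_{ik},T_{il})$, so that $n|w^*|^2\to J$ in probability. We first show that

$$\|N_0-S_{\tilde w}\|+|\tilde w-w^*|=o_p(n^{-1/2}).\tag{3.2}$$

Let $Q^\circ(\beta)=\sum_i\sum_{k\ne l}C_\beta(T_{ik},T_{il})^2$. For any $z\in\mathbb B^*$, the usual ridge identity for weights with zero diagonal is

$$\min_w\{\|z-S_w\|^2+|w|^2\}=\sup\{z(\beta)^2:\|\beta\|^2+Q^\circ(\beta)\le1\}.\tag{3.3}$$

Almost surely, the number of pairs in every open square diverges. By equicontinuity, $\sup|C_\beta|\to0$ uniformly over the constraint set in (3.3). Thus (3.3) tends to zero, uniformly for $z$ in compact subsets of the closed span of the evaluations.

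By the central limit theorem in Hilbert space, $n^{1/2}(N_0-S_{w^*})$ is tight in that span. So there are weights $w'$ with

$$\|N_0-S_{w^*+w'}\|^2+|w'|^2=o_p(n^{-1}),$$

and then $\Gamma(w^*+w')=J/n+o_p(n^{-1})$. On the other hand, (3.3) with $z=N_0$, the law of large numbers and (3.1) give $\Gamma(\tilde w)\ge J/n-o_p(n^{-1})$. Since

$$\Gamma(w)-\Gamma(\tilde w)=\|S_w-S_{\tilde w}\|^2+|w-\tilde w|^2,$$

(3.2) follows.

Put $f=\hat\psi_j$ and $d=\mu-\hat\mu$. By Theorem 1 and (4.6) below, $\|f\|_H+\|d\|_H=O_p(1)$. Because $\alpha>1/2$, we also have $\|f-\psi_j\|^2+\|d\|^2=o_p(n^{-1/2})$. Define

$$\Xi_1(F)=\sum\tilde w_{ikl}F(T_{ik},T_{il})y_{ik},\qquad \Xi_2(F)=\sum\tilde w_{ikl}F(T_{ik},T_{il})\{y_{ik}y_{il}-C(T_{ik},T_{il})\}.$$

Expanding the product $Z_{ik}Z_{il}$, and using (2.1) and (3.2), we obtain

$$\tilde\theta_j=\langle Cf,f\rangle+\langle d,f\rangle^2+\Xi_2(f\otimes f)+2\Xi_1(f\otimes fd)+o_p(n^{-1/2}).$$

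The first two terms sum to $\theta_j+o_p(n^{-1/2})$.

Given $T$, the mean squared $H_2^*$-norms of $\Xi_1$ and $\Xi_2$ are at most $c$ times the sum of squared weights. So $\tilde w$ may be replaced by $w^*$, after which $n^{1/2}\Xi_1$ and $n^{1/2}\Xi_2$ are tight in $H_2^*$. The kernels $f\otimes f-\psi_j\otimes\psi_j$ and $f\otimes fd$ are bounded in $H_2$ and tend to zero in $L_2$, in probability. They therefore tend to zero uniformly against compact subsets of $H_2^*$. This proves the expansion. $\square$

3.4. *Proof of Theorem* 3. The bound $\mathcal E_\theta\ge c/n$ always holds, and similarly for $\mathcal E_\psi$, since $Q_T(1\otimes1)\le cn$.

(a) Let $\varphi$ be the density, and let $(\kappa_a,e_a)$ be the eigenpairs of $K$ in $L_2$, so that $\kappa_a\asymp a^{-2\alpha}$. Put $n_{ia}=\min(m_i,a^{2\alpha})$. For $k\ne l$ take

$$w_{ikl}=\sum_{a\le p_*}e_a\,\frac{n_{ia}}{n_a}\,\frac{e_a(T_{ik})}{m_i(m_i-1)\varphi(T_{ik})\varphi(T_{il})},$$

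and set $w_{ikk}=0$. Then $ES_w\beta$ is the projection of $N_1\beta$ onto $e_1,\dots,e_{p_*}$. The first term in (2.5) is thus at most $cp_*^{-2\alpha}$.

Fix $i$ and $a$, and omit the factor $n_{ia}/n_a$. The contribution to $S_w$ is a $\mathbb B^*$-valued $U$-statistic of order two, whose variance is at most $c/m_i$. The weight matrix is

$$\{m_i(m_i-1)\}^{-1}\{hh'^{\,\rm T}-\operatorname{diag}(h\circ h')\},\qquad h_k=(e_a/\varphi)(T_{ik}),\quad h'_k=1/\varphi(T_{ik}).$$

We have

$$h'^{\,\rm T}G_ih'\le cm_i^2,\qquad E\,h^{\rm T}G_ih\le m_i^2\kappa_a+cm_i,\qquad E\|G_i^{1/2}\operatorname{diag}(h\circ h')G_i^{1/2}\|_F^2\le cm_i^2.$$

So the contribution to $E\|w\|_G^2$ is at most $c(\kappa_a+m_i^{-1})\le c/n_{ia}$. Restoring the factors and summing gives

$$ER\le c\Big(p_*^{-2\alpha}+\sum_{a\le p_*}n_a^{-1}\Big)\le cp_*^{-2\alpha}.$$

The real weights $\{nm_i(m_i-1)\varphi(T_{ik})\varphi(T_{il})\}^{-1}$ give $EV\le c/n$ in the same way.

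For the lower bound, let $\mathbf u_i$ be the vector of values of $u\in H$ at subject $i$'s times. Then $Q_T(u\oplus u)\le c\sum_i\mathbf u_i^{\rm T}G_i^{-1}\mathbf u_i$. Each summand is at most $\|u\|_H^2$, and at most the squared length of $\mathbf u_i$. Use the first bound for the components of $u$ with $a^{2\alpha}\le m_i$, and the second for the rest. This gives

$$EQ_T(u\oplus u)\le c\sum_an_a\langle u,e_a\rangle^2.$$

A small multiple of the family $n_a^{-1/2}e_a\oplus e_a$, $a\le p_*$, is therefore admissible for $EQ_T$. Since $n_a$ is nondecreasing,

$$\mathcal E_\psi\ge c\sum_{a\le p_*}n_a^{-1}\ge\frac c2\sum_{a\le p_*+1}n_a^{-1}\ge\frac c2(p_*+1)^{-2\alpha}.$$

(b) Put $q=m/2$. Let $\Pi_if=\sum_{k\text{ even}}f(T_{ik})\lambda_{ik}$ be trigonometric interpolation at the even-indexed times. It satisfies

$$\|\Pi_if\|^2\le cq^{-1}\sum_{k\text{ even}}f(T_{ik})^2,\qquad \|\Pi_if-f\|\le cq^{-\alpha}\|f\|_H.$$

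The average over the odd-indexed times differs from the integral by at most $cq^{-\alpha}$ in $H^*$. Take $w_{ikl}=\lambda_{ik}/(nq)$ for even $k$ and odd $l$, and zero otherwise. Then $\|w\|_G^2\le c/n$. Also $\|N_1-S_w\|\le cq^{-\alpha}$, because $C_\beta$ maps $H^*$ to $H$. Hence $V\le R\le c(n^{-1}+m^{-2\alpha})$ for any shifts.

For uniform shifts, use instead the weights $1/(nq^2)$ on the same pairs. With $\phi_a(t)=e^{2\pi\mathrm iat}$,

$$ES_w\beta=\sum_{r\in\mathbb Z}(-1)^r\langle C_\beta\phi_{rq},\phi_{rq}\rangle.$$

The term $r=0$ is $N_0\beta$. By (2.2) the other terms total at most $cq^{-2\alpha}\|\beta\|$. Now (2.5) gives $EV\le c(n^{-1}+m^{-4\alpha})$.

For the lower bounds we use kernels that vanish at every sampled pair, so that $Q_T=0$. Put $u(t)=1-\cos2\pi mt$ and $f(t)=\cos2\pi t$.

- On the common grid, $u\oplus u$ has integral 2 and norm at most $cm^\alpha$.
- On shifted grids, $u(s-t)$ has integral 1 and norm at most $cm^{2\alpha}$.
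- On shifted grids, $\{u(s)-u(t)\}\{f(s)-f(t)\}$ has norm at most $cm^\alpha$, and its marginal has $L_2$-norm $1/2$.

These give the stated lower bounds.

(c) By Theorem 2(a) we may work with $Q_\nu(\beta)=n\iint C_\beta^2|s-t|^\gamma$. Write $V_\nu$ and $R_\nu$ for the corresponding values of $\rho$. For integer $\xi$ and $|r|\le1/2$, put

$$\Delta_\xi(r)=\int C_\beta(s,s+r)e^{-2\pi\mathrm i\xi s}\,ds.$$

Then $\int\Delta_\xi$ is the $\xi$th Fourier coefficient of $N_1\beta$, and $Q_\nu(\beta)=n\sum_\xi\int|\Delta_\xi|^2|r|^\gamma dr$.

Since $\alpha$ is an integer, $K$ is an exponential polynomial in $s-t$ off the diagonal. So there $\partial_s^\alpha\partial_t^\alpha C_\beta$ has $L_2$-norm at most $c\|\beta\|$. The functions $z_\xi=(\partial-2\pi\mathrm i\xi)^\alpha\partial^\alpha\Delta_\xi$, computed for $r\ne0$, therefore satisfy $\sum_\xi\|z_\xi\|^2\le c\|\beta\|^2$.

Uniformly in real $\lambda$, functions $y$ on $[0,2]$ obey

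$$\|y\|_{L_2(0,1)}\le c\|y\|_{L_2(1,2)}+c(1+|\lambda|)^{-\alpha}\|(\partial-\mathrm i\lambda)^\alpha\partial^\alpha y\|_{L_2(0,2)}.\tag{3.4}$$

To see this, note that the Green function of the operator is bounded on $[0,2]$ by $c(1+|\lambda|)^{-\alpha}$. For $|\lambda|>1$ this follows from the partial fraction expansion of $z^{-\alpha}(z-\mathrm i\lambda)^{-\alpha}$. It therefore suffices to treat solutions of the homogeneous equation. For bounded $\lambda$, use compactness and uniqueness of solutions. For large $|\lambda|$, a solution is $p_1+e^{\mathrm i\lambda r}p_2$ with $p_1,p_2$ polynomials of degree less than $\alpha$. Its two parts are asymptotically orthogonal on each interval, so (3.4) follows from the equivalence of norms on polynomials.

For $0<\eta\le1/4$ put

$$b(\eta,\xi)=\eta^{2\alpha+1}(\eta^{-1}+|\xi|)^{-2\alpha},\qquad \sigma(\eta)=\int_\eta^{1/2}r^{-\gamma}dr.$$

Rescale (3.4) to each side of zero, and use the Cauchy–Schwarz inequality on $|r|>\eta$. This gives

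$$\Big|\int\Delta_\xi\Big|^2\le c\,b(\eta,\xi)\|z_\xi\|^2+c\,\sigma(\eta)\int|\Delta_\xi|^2|r|^\gamma dr.\tag{3.5}$$

Taking $\xi=0$ and $\eta=\frac14n^{-1/(4\alpha+\gamma)}$ proves the upper bounds for $V_\nu$.

Now let $\gamma>1$. For $|\xi|\le p$ choose

$$\eta_\xi=\tfrac14\max\big\{p^{-2\alpha/(4\alpha+1)},\ (|\xi|/p)^{2\alpha/(2\alpha+1)}\big\},$$

so that $b(\eta_\xi,\xi)\asymp p^{-2\alpha}$. Put $s(p)=\sum_{|\xi|\le p}\eta_\xi^{1-\gamma}$.

By the Hahn–Banach theorem, (3.5) splits $\int\Delta_\xi$ into two linear functionals, each bounded by the corresponding term on the right. Sum their squares over an admissible family and over $|\xi|\le p$. The first functionals contribute at most $cp^{-2\alpha}$ in total. Each of the second contributes at most $c\sigma(\eta_\xi)/n$. Frequencies beyond $p$ contribute at most $cp^{-2\alpha}$, by (2.2). Hence

$$R_\nu\le c\{p^{-2\alpha}+s(p)/n\}.\tag{3.6}$$

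For the converse, let $\zeta$ be a smooth even function supported in $[-1,1]$, with positive integral and nonnegative Fourier transform. Put

$$A_{\eta,\xi}(s,t)=\zeta\{(s-t)/\eta\}(\cos2\pi\xi s+\cos2\pi\xi t).$$

Direct calculation gives

$$\|N_1A_{\eta,\xi}\|^2\asymp\eta^2,\qquad \|A_{\eta,\xi}\|_{H_2}^2\le c\eta^2/b(\eta,\xi),\qquad Q_\nu(A_{\eta,\xi})\le cn\eta^{1+\gamma}.$$

Kernels with different $\xi\ge0$ are orthogonal for $Q_\nu$. Choose $p$ with $s(p)/n\asymp p^{-2\alpha}$. A small multiple of the family $(n\eta_\xi^{1+\gamma})^{-1/2}A_{\eta_\xi,\xi}$, $0\le\xi\le p$, is then admissible. Together with (3.6) this gives $R_\nu\asymp p^{-2\alpha}$.

Finally, $s(p)$ has order $p$, $p\log p$ or $p^{2\alpha\gamma/(4\alpha+1)}$ according as $\gamma<\gamma_*$, $\gamma=\gamma_*$ or $\gamma>\gamma_*$. This yields the eigenfunction rates for $\gamma>1$. For $\gamma\le1$, use the monotonicity of $R_\nu$ in $\gamma$ and the lower bound in the proof of Theorem 2(c).

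The single kernel $A_{\eta,0}$ gives $V_\nu\ge c\min(\eta^{4\alpha+1},\eta^{1-\gamma}/n)$, which matches the upper bound when $\gamma>1$. When $\gamma=1$, use $\{\eta^2+\sin^2\pi(s-t)\}^{-1/2}$ with $\eta=n^{-1/(4\alpha+2)}$. Its integral has order $\log n$, its squared norm is at most $cn$, and its $Q_\nu$-value is at most $cn\log n$. Thus $V_\nu\ge cn^{-1}\log n$. $\square$

3.5. *Smooth sample paths.* Let $\mathcal E_\theta^0$ be the eigenvalue risk when the conditions on $X$ in (C) are replaced by $\|\mu\|_H\le L$ and $E\|X-\mu\|_H^4\le L$, with $\|v\|_H\le L$ as before.

A symmetric $\Delta\in H_2$ can be written as $\sum\lambda_af_a\otimes f_a$, with $f_a$ orthonormal in $H$. Put $\|\Delta\|_1=\sum|\lambda_a|$ and $\bar\Delta=\sum|\lambda_a|f_a\otimes f_a$.

THEOREM 4. *For every sparse plan, with constants that may depend on $m$,*

$$\mathcal E_\theta^0\asymp V_0:=\sup\Big\{\Big(\iint\Delta\Big)^2:\ \|\Delta\|_1\le1,\ \int\Delta^2d\nu\le1\Big\}.$$

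*If the schedules share a fixed law, then $\mathcal E_\theta^0=O(n^{-1})$ if and only if $J<\infty$. This equivalence remains true when the error variance is required to be constant.*

The proof adapts the steps of Section 4. By (2.1),

$$\|(f\odot h)\Delta\|_1\le c\|f\|_H\|h\|_H\|\Delta\|_1.\tag{3.7}$$

The Hahn–Banach theorem gives $\omega$ with $\int\omega^2d\nu\le V_0$ and $|\iint\Delta-\int\omega\Delta\,d\nu|\le V_0^{1/2}\|\Delta\|_1$. Form weights from $\omega$ as in Section 3.3. Since $\|\Delta\|_{H_2}\le\|\Delta\|_1$, their quadrature error on $\{\|\Delta\|_1\le1\}$ has mean square at most $cV_0$. Also $E\|w\|_G^2\le cV_0$.

In $\Lambda$, keep only $N=N_0$, with $V_0$ in place of $\rho_N$. Restrict $F$ to kernels $f\odot h$ with $f,h$ in the unit ball of $H$, and restrict the candidates to $\|C\|_1\le L^{1/2}$. With (3.7) controlling the bias, Steps (ii) and (iii) give $\mathcal E_\theta^0\le cV_0$.

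For the lower bound, take a feasible $\Delta$ with $\iint\Delta\ge V_0^{1/2}/2$. Let $C_0$ be as in Step (iv), but without the term in $K_0$. Use the centered Gaussian models

$$C=C_0+\epsilon(\bar\Delta+x\Delta),\qquad v=\tau-\epsilon x\Delta_{\rm d},\qquad |x|\le1.$$

They belong to the class for small $\tau$ and $\epsilon$. Their matrices $\Sigma_i$ dominate $\tau I/2$, and the diagonals do not depend on $x$. So the Fisher information is at most $c\epsilon^2$.

As in Step (v), $\|\psi_j-1\|_H\le c\epsilon$. By (3.7), $|\langle\Delta f,h\rangle|\le cV_0^{1/2}\|f\|_H\|h\|_H$. Thus $\partial\theta_j/\partial x\ge\epsilon(\frac12-c\epsilon)V_0^{1/2}$, and (4.9) gives $\mathcal E_\theta^0\ge cV_0$.

The argument for (3.1) shows that $nV_0\to J$, because smooth kernels have finite norm $\|\cdot\|_1$. It uses only kernels with $\Delta_{\rm d}=0$. The same bounds hold when $V_0$ is restricted to such kernels, since (3.7) preserves that restriction in the lower bound, and for them $v$ is constant. $\square$

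## 4. Proof of Theorem 1.

*Step* (i): *Duality and multiplication.* We first prove Lemma 1. For an admissible family,

$$\sum_a\|(N-WD)\beta_a\|^2\le\|N-WD\|^2,\qquad \sum_a\|WD\beta_a\|^2\le\|W\|_{\rm HS}^2.$$

This gives the first claim.

For the second, write $\rho=\rho(N,Q)$. Every nonnegative finite-rank operator on $\mathbb B$ has the form $\Omega=\sum_a\beta_a\otimes\beta_a$. Rescaling the family to make it admissible gives

$$\operatorname{tr}(N\Omega N^*)\le\rho\,(\operatorname{tr}\Omega+\|D\Omega D^*\|)=\rho\max_Z\{\operatorname{tr}\Omega+\operatorname{tr}(ZD\Omega D^*)\}.$$

The maximum is over $Z\succeq0$ with $\operatorname{tr}Z\le1$, which is a convex, weak-* compact set. Both sides are affine in $\Omega$, and the expression in braces is affine and continuous in $Z$. By the minimax theorem, one $Z$ works for all $\Omega$. Therefore

$$\|N\beta\|^2\le\rho\,(\|\beta\|^2+\|Z^{1/2}D\beta\|^2).$$

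The map $(\beta,Z^{1/2}D\beta)\mapsto N\beta$ thus has norm at most $\rho^{1/2}$. Extend it to the whole direct sum by orthogonal projection. We get $N=W_1+W_2Z^{1/2}D$ with $\|W_1\|,\|W_2\|\le\rho^{1/2}$. The operator $W=W_2Z^{1/2}$ has the required properties.

For symmetric $F\in H_2$ define $F\beta=(FA,FB,F_{\rm d}v)$. Then $C_{F\beta}=FC_\beta$, and $\Sigma_i(F\beta)$ is the entrywise product of $\{F(T_{ik},T_{il})\}$ and $\Sigma_i(\beta)$. By (2.1), $\|F\beta\|\le c\|F\|\|\beta\|$.

LEMMA 2. *For all plans and all $f,h\in H$,*

$$K_i\circ G_i\preceq cG_i,\qquad Q_T\{(f\odot h)\beta\}\le c\|f\|_H^2\|h\|_H^2\,Q_T(\beta).$$

PROOF. The first claim holds because $K_i\circ G_i=K_i\circ K_i+\operatorname{diag}K_i$ and $K^2\preceq cK$.

Let $D_f$ be the diagonal matrix of the values $f(T_{ik})$. Since $f\otimes f\preceq\|f\|_H^2K$, Schur's theorem gives

$$D_fG_iD_f\preceq\|f\|_H^2\,K_i\circ G_i\preceq c\|f\|_H^2G_i.$$

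That is, $\|G_i^{-1/2}D_fG_i^{1/2}\|\le c\|f\|_H$. Apply this on both sides of $G_i^{-1/2}\Sigma_i(\beta)G_i^{-1/2}$. $\square$

We shall also use two identities, valid for symmetric kernels $\Delta$:

$$\langle\Delta f,h\rangle=N_0\{(f\odot h)\Delta\},\qquad \Delta f=N_1\{(f\oplus f)\Delta\}-fN_1\Delta.\tag{4.1}$$

*Step* (ii): *Error of the fitted covariance.* Let $Y_i$ be the vector of observations on subject $i$, and let $\mathbf 1$ be the vector of ones. For any matrix $U$,

$$\operatorname{var}(Y_i^{\rm T}UY_i)+\operatorname{var}(Y_i^{\rm T}U\mathbf 1+\mathbf 1^{\rm T}UY_i)\le c\|G_i^{1/2}UG_i^{1/2}\|_F^2.\tag{4.2}$$

To see this, symmetrize $U$ and split $Y_i$ into mean, centered curve and error. The quadratic form in the centered curve is covered by (C). The quadratic form in the errors has variance at most $c\|U\|_F^2$. The remaining terms are linear, or bilinear in independent vectors. They are bounded as stated because $\operatorname{cov}(Y_i)$, $EY_i(EY_i)^{\rm T}$ and $\mathbf 1\mathbf 1^{\rm T}$ are all dominated by $cG_i$.

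Let $(f_a)$ be an orthonormal basis of $H$, and write $D_a=D_{f_a}$. Then $\sum_aD_aG_iD_a=K_i\circ G_i$. For real weights, (4.2) and Lemma 2 give

$$\begin{aligned}E\sup_F|\hat\Phi_N(F)-E\hat\Phi_N(F)|^2&\le\sum_{a,b}\operatorname{var}\hat\Phi_N(f_a\otimes f_b)\\&\le c\sum_i\sum_{a,b}\|G_i^{1/2}D_aw_iD_bG_i^{1/2}\|_F^2\\&=c\sum_i\operatorname{tr}\{w_i(K_i\circ G_i)w_i(K_i\circ G_i)\}\le c\|w\|_G^2.\end{aligned}$$

For $L_2$-valued weights, sum over coordinates. The same bound holds for $\hat M_N$.

For the bias, note that

$$E\hat\Phi_N(F)=S_w\{F(A+\mu\otimes\mu,B,v)\},\qquad E\hat M_N(F)=S_w\{F(\mu\oplus\mu)\}.$$

Both biases are therefore at most $c\|N-S_w\|$, uniformly in $F$. It follows that $E\Lambda(\mu,C)^2\le c$ at the true parameters.

Put $|\Delta|_N=\sup_F\|N(F\Delta)\|$, $d=\hat\mu-\mu$ and $h=\hat\mu+\mu$. By the definition of the estimator and the triangle inequality,

$$|\hat C-C+d\odot h|_N+|d\oplus d|_N\le\rho_N^{1/2}\{2\Lambda(\mu,C)+1\}.\tag{4.3}$$

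We claim that $|d\odot h|_N\le c|d\oplus d|_N$.

For $N_1$, we have $\|d\|\le\|d+\int d\|\le c|d\oplus d|_{N_1}$, and $F$ and $h$ are bounded. This proves the claim for $N_1$, and with (4.3) it gives $E\|\hat\mu-\mu\|^2\le cR$.

For $N_0$, we have $N_0\{(f\odot1)(d\oplus d)\}=\int fd+\int f\int d$. Taking first $f=1$ and then general $f$ shows that $|\int fd|\le c\|f\|_H|d\oplus d|_{N_0}$. Now $N_0\{F(d\odot h)\}=\int fd$ with $f=\int F(\cdot,t)h(t)\,dt$, and $\|f\|_H\le c$. This proves the claim for $N_0$.

Write $\Delta=\hat C-C$, $\eta_0=|\Delta|_{N_0}$ and $\eta_1=|\Delta|_{N_1}$. We have shown that

$$E\eta_0^2\le cV,\qquad E\eta_1^2\le cR.\tag{4.4}$$

Moreover $\eta_0\le\eta_1$, and by (4.1),

$$|\langle\Delta f,h\rangle|\le\eta_0\|f\|_H\|h\|_H,\qquad \|\Delta f\|\le c\eta_1\|f\|_H.\tag{4.5}$$

*Step* (iii): *Upper bounds for eigenvalues and eigenfunctions.* By (2.2), both $C$ and $\hat C$ lie between $0$ and $c_0K$ for a constant $c_0$. For such a kernel, $\|Ch\|_H^2\le c_0\langle Ch,h\rangle$. Hence, if $\theta_k>0$,

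$$\|f\|_H^2\le c_0/\theta_k\quad\text{for every unit }f\in\operatorname{span}(\psi_1,\dots,\psi_k).\tag{4.6}$$

The same holds for $\hat C$.

Suppose that $\theta_k>\hat\theta_k$. The max–min principle, (4.5) and (4.6) give $\hat\theta_k\ge\theta_k-c_0\eta_0/\theta_k$. The opposite case is symmetric, and so

$$\sup_k|\hat\theta_k^2-\theta_k^2|\le2c_0\eta_0.$$

Assume (2.3). If $2c_0\eta_0\le\delta^2/4$, every eigenvalue moves by at most $\delta/2$. All of the spectrum of $\hat C$ other than $\hat\theta_j$ is then at least $\delta/2$ away from $\theta_j$. Since $(\hat C-\theta_j)\psi_j=\Delta\psi_j$, the component of $\psi_j$ orthogonal to $\hat\psi_j$ has norm at most $2\|\Delta\psi_j\|/\delta$. In all cases, therefore,

$$\|\hat\psi_j-\psi_j\|^2\le c\|\Delta\psi_j\|^2+2\cdot1\{2c_0\eta_0>\delta^2/4\}\le c\eta_1^2.\tag{4.7}$$

With (4.4), this proves part (a) and the upper bounds in (b). Conditioning on $T$ gives the upper bounds in (d).

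*Step* (iv): *A least favourable family.* We now prove the lower bounds. Put $Q=Q_T$, or $Q=EQ_T$ for a random plan. In this step and the next, $V$ and $R$ are computed from $Q$.

Lemma 2 holds for $Q$. So multiplication by $f\odot h$ maps an admissible family to an admissible family, after division by $c\|f\|_H\|h\|_H$. Writing $\Delta_a=C_{\beta_a}$ and using (4.1), we find that every admissible family satisfies

$$\sum_a\langle\Delta_af,h\rangle^2\le cV\|f\|_H^2\|h\|_H^2,\qquad \sum_a\|\Delta_af\|^2\le cR\|f\|_H^2.\tag{4.8}$$

Let $P$ be the projection in $L_2$ onto the orthogonal complement of the constants. We claim that $R\le c\rho(PN_1,Q)$. Fix $f=\cos2\pi t$, so that $1,f,f^2$ are linearly independent. For a symmetric kernel $\Delta$ put

$$\eta=\|PN_1\Delta\|+\|PN_1\{(f\oplus f)\Delta\}\|+\|PN_1\{(f\otimes f)\Delta\}\|.$$

With errors measured in $L_2$, we have $N_1\Delta=a_1+O(\eta)$ for a constant $a_1$. By (4.1), $\Delta f=a_2-a_1f+O(\eta)$ for a constant $a_2$. Then

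$$N_1\{(f\otimes f)\Delta\}=f\,\Delta f=a_2f-a_1f^2+O(\eta).$$

The left side is within $\eta$ of a constant, so $|a_1|\le c\eta$. Thus $\|N_1\Delta\|\le c\eta$. Square and sum this over an admissible family, and use Lemma 2. The claim follows.

Next we choose a base model. Let $K_0$ be the kernel of the operator $PKP$. It has the form $A+K$ with $A\in H_2$, and $K\preceq2K_0+2(\iint K)1\otimes1$. Take $h_1,\dots,h_{j-1}\in H$, orthonormal in $L_2$ and orthogonal to $1$. With $\|K\|$ the operator norm, put

$$C_0=\tau\Big\{\frac{K_0}{2\|K\|}+1\otimes1+2\sum_{k<j}h_k\otimes h_k\Big\},\qquad v_0=\tau.$$

Let $\beta_0$ be the corresponding element of $\mathbb B$, so that $\|\beta_0\|\le c\tau$. The $j$th eigenfunction of $C_0$ is $1$. Its eigenvalue is $\tau$, and its gap is at least $\tau/2$. Also $C_0\succeq c\tau K$.

Fix $\tau$ small and put $\delta_0=\tau/4$. By (2.2), if $\epsilon$ is small, every $\beta$ with $\|\beta-\beta_0\|\le\epsilon$ defines a centered Gaussian model satisfying (C) and (2.3). Moreover $\Sigma_i(\beta)\succeq cG_i$.

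Now take an admissible family $(\beta_a)_{1\le a\le p}$. An orthogonal transformation of the index preserves admissibility and every sum $\sum_a\|N\beta_a\|^2$. We may therefore assume that the $\beta_a$ are orthogonal in $\mathbb B$. Then

$$\beta(x)=\beta_0+\epsilon\sum_ax_a\beta_a,\qquad x\in[-1,1]^p,$$

stays within $\epsilon$ of $\beta_0$.

The Fisher information in a direction $u$ is

$$\tfrac12\epsilon^2\sum_i\operatorname{tr}\Big[\Big\{\Sigma_i(\beta(x))^{-1}\Sigma_i\Big(\sum_au_a\beta_a\Big)\Big\}^2\Big],$$

averaged over $T$ if the plan is random. It is at most $c\epsilon^2Q(\sum_au_a\beta_a)\le c\epsilon^2\sum_au_a^2$.

*Step* (v): *Lower bounds.* Give $x$ the prior density $\prod_a\cos^2(\pi x_a/2)$. Let $s_a$ be the derivative, with respect to $x_a$, of the joint log-density of $x$ and the data. By Step (iv), the second-moment matrix of $(s_a)$ is dominated by $cI$.

Let $\Psi(x)$ be a smooth Hilbert-valued parameter, and $\check\Psi$ an estimator with finite risk. Integration by parts gives $E\{(\check\Psi-\Psi)s_a\}=E\partial_a\Psi$. Bessel's inequality then yields the van Trees inequality [8],

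$$E\|\check\Psi-\Psi(x)\|^2\ge c\sum_a\|E\partial_a\Psi(x)\|^2.\tag{4.9}$$

Let $\theta(x)$ and $\psi(x)$ be the $j$th eigenpair of $C_{\beta(x)}$, with $\psi(0)=1$. Let $\mathcal S(x)$ be the inverse of $\theta(x)-C_{\beta(x)}$ on the orthogonal complement of $\psi(x)$, extended by zero. Perturbation theory for an isolated simple eigenvalue gives

$$\partial_a\theta=\epsilon\langle\Delta_a\psi,\psi\rangle,\qquad \partial_a\psi=\epsilon\,\mathcal S\Delta_a\psi,$$

and

$$|\theta(x)-\tau|+\|\psi(x)-1\|+\|\mathcal S(x)-\mathcal S(0)\|\le c\epsilon.$$

Furthermore,

$$\theta\psi-\tau=(C_{\beta(x)}-C_0)\psi+C_0(\psi-1).$$

By (2.2) the right side has $H$-norm at most $c\epsilon$. Hence $\|\psi(x)-1\|_H\le c\epsilon$.

For the eigenvalue, choose the family so that $\sum_a(N_0\beta_a)^2\ge V/4$. We have

$$\langle\Delta_a\psi,\psi\rangle-N_0\beta_a=\langle\Delta_a(\psi-1),\psi+1\rangle.$$

So (4.8) and Minkowski's inequality give

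$$\Big\{\sum_a(E\partial_a\theta)^2\Big\}^{1/2}\ge\epsilon(\tfrac12-c\epsilon)V^{1/2}.$$

For the eigenfunction, use Step (iv) to choose the family so that $\sum_a\|P\Delta_a1\|^2\ge cR$. We have $\|\mathcal S(0)u\|\ge c\|Pu\|$ for all $u$, and

$$\mathcal S(x)\Delta_a\psi-\mathcal S(0)\Delta_a1=\mathcal S(x)\Delta_a(\psi-1)+\{\mathcal S(x)-\mathcal S(0)\}\Delta_a1.$$

By (4.8), the squared norms of the right side sum to at most $c\epsilon^2R$. For constants $c_1,c_2>0$ not depending on $\epsilon$, therefore,

$$\Big(\sum_a\|E\partial_a\psi\|^2\Big)^{1/2}\ge\epsilon(c_1-c_2\epsilon)R^{1/2}.$$

Fix $\epsilon$ small. Then (4.9) bounds the two Bayes risks below by $cV$ and $cR$.

It remains to deal with the sign in $\mathcal E_\psi$. We may assume that $\|\psi(x)-1\|\le1/4$, and choose the sign of any estimator so that $\int\check\psi\ge0$. Then $\|\check\psi+\psi\|\ge3/4$, and so

$$\|\check\psi-\psi\|\le\|\check\psi+\psi\|+2\le4\|\check\psi+\psi\|.$$

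Minimizing over signs thus changes the loss by at most a constant factor. This completes the proofs of (b) and (d).

*Step* (vi): *Comparison of $V$ and $R$.* Since $\mathbf 1^{\rm T}G_i^{-1}\mathbf 1\le\|1\|_H^2$, we have $Q_T(1\otimes1)\le cn$, and so $V\ge c/n$. The inequality $V\le R$ follows from $|N_0\beta|\le\|N_1\beta\|$.

Finally, return to $\Delta=\hat C-C$. By (2.2), (4.5) and (4.6),

$$\|\Delta\psi_j\|^2=\langle\Delta\psi_j,\Delta\psi_j\rangle\le\eta_0\|\psi_j\|_H\|\Delta\psi_j\|_H\le c\eta_0.$$

The first inequality in (4.7) now gives $\mathcal E_\psi\le cE\eta_0\le cV^{1/2}$. By part (b), $R\le cV^{1/2}$. $\square$

## REFERENCES

[1] Aronszajn, N. (1950). Theory of reproducing kernels. *Trans. Amer. Math. Soc.* **68** 337–404.

[2] Belhakem, R., Picard, F., Rivoirard, V. and Roche, A. (2025). Minimax estimation of functional principal components from noisy discretized functional data. *Scand. J. Statist.* **52**. arXiv:2110.12739.

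[3] Bourarach, N., Picard, F., Rivoirard, V. and Roche, A. (2026). Minimax estimation of functional principal components from noisy discretized functional data: The case of smooth processes. arXiv:2605.06417.

[4] Cai, T. T. and Yuan, M. (2010). Nonparametric covariance function estimation for functional and longitudinal data. Technical report.

[5] Cai, T. T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: Phase transition. *Ann. Statist.* **39** 2330–2355.

[6] Chang, X. and Hu, Q. (2026). Manifold-valued functional data analysis: Estimation and minimax rates. arXiv:2612.00697.

[7] Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* **22** 238–270.

[8] Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

[9] Hall, P., Müller, H.-G. and Wang, J.-L. (2006). Properties of principal component methods for functional and longitudinal data analysis. *Ann. Statist.* **34** 1493–1517.

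[10] Holzmann, H. and Wilk, K. (2026). Transferring supremum-norm rates and weak convergence of covariance kernel estimators to functional principal components. arXiv:2607.01931.

[11] Juditsky, A. and Nemirovski, A. (2018). Near-optimality of linear recovery in Gaussian observation scheme under $\|\cdot\|_2^2$-loss. *Ann. Statist.* **46** 1603–1629.

[12] Kuo, F. Y., Sloan, I. H. and Woźniakowski, H. (2006). Lattice rules for multivariate approximation in the worst case setting. In *Monte Carlo and Quasi-Monte Carlo Methods 2004* 289–330. Springer, Berlin.

[13] Li, Y. and Hsing, T. (2010). Uniform convergence rates for nonparametric regression and principal component analysis in functional/longitudinal data. *Ann. Statist.* **38** 3321–3351.

[14] Pathak, R., Wainwright, M. J. and Xiao, L. (2024). Noisy recovery from random linear observations: Sharp minimax rates under elliptical constraints. *Ann. Statist.* **52**.

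[15] Sacks, J. and Ylvisaker, D. (1966). Designs for regression problems with correlated errors. *Ann. Math. Statist.* **37** 66–89.

[16] Yan, S. and Yao, F. (2026). Functional principal component analysis: Minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.

[17] Yao, F., Müller, H.-G. and Wang, J.-L. (2005). Functional data analysis for sparse longitudinal data. *J. Amer. Statist. Assoc.* **100** 577–590.

[18] Zhang, X. and Wang, J.-L. (2016). From sparse to dense functional data and beyond. *Ann. Statist.* **44** 2281–2321.

[19] Zhou, H., Wei, D. and Yao, F. (2025). Theory of functional principal component analysis for discretely observed data. *Ann. Statist.* **53**. arXiv:2209.08768.
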